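\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\SSu}{\operatorname{SS}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cohomologically tame functions]{Cohomologically tame functions, Milnor sets and fibrations at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
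We prove that a cohomologically tame function on a smooth affine variety is differentiably trivial at infinity, whatever compactification is used to define its tameness. In particular the fibres of a cohomologically tame polynomial are bouquets of spheres. In dimension at most three we prove that cohomological tameness implies M-tameness.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of J.~Milnor \cite{M}, an isolated critical point of a holomorphic function is studied in a small ball whose boundary is transverse to the nearby fibres. Let $U$ be a smooth connected complex affine variety of dimension $n\geq 2$, and let $f:U\to\C$ be a regular function with isolated critical points. One would like a large ball to play the same role for $f$. This can fail: the polynomial $x+x^2y$ of S.~A.~Broughton \cite{B} has no critical point but is not a fibration.

Two conditions are commonly used to exclude this behaviour.
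\begin{enumerate}
\item Let $\delta:U\to[0,\infty)$ be a proper $C^\infty$ function. Consider the property
\begin{itemize}
\item[(M)] for every $\eta>0$ there is an $R$ such that the levels $\delta=r$, $r\geq R$, are transverse to the fibres $f^{-1}(t)$, $|t|\leq\eta$.
\end{itemize}
In other words, the \emph{Milnor set}, which is the critical locus of $(f,\delta)$, is proper over $\C$. The function $f$ is \emph{M-tame} if (M) holds with $\delta=\|z\|^2$ for some closed algebraic embedding $U\subset\C^N$ (see \cite{NZ,NS}).

\item The function $f$ is \emph{cohomologically tame} (see \cite{S,NS}) if there are a dense open embedding $j:U\to X$ into a quasi-projective variety and a proper extension $F:X\to\C$ of $f$ with the following property. For every $c\in\C$, the support of the vanishing cycles $\phi_{F-c}(Rj_*\Q_U)$ does not meet $D=X\setminus U$. By duality one may use $j_!\Q_U$ instead.
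\end{enumerate}

A.~N\'emethi and C.~Sabbah raised the problem of comparing these conditions \cite[Introduction]{NS}. As they point out, the first is topological, while the second only concerns rational cohomology. This paper is about passing from the second to the first.

When $U=\C^n$ and $X$ is the closure of the graph of $f$ in $\PP^n\times\C$, A.~Parusi\'nski proved that cohomological tameness is equivalent to Malgrange's condition, and hence implies M-tameness \cite{P1,P2}; see also \cite{T}. This approach relies on a local equation of $D$. In a general compactification, $D$ need not be locally the zero set of one function. To our knowledge it was not known whether a cohomologically tame function is a fibration outside its critical values.

The first part of the paper is local. We show that rational cohomology controls the homotopy type near $D$.

\begin{theorem}\label{th:local}
Let $f$ be cohomologically tame, let $x\in D$ and $c=F(x)$, and let $\cB$ be a small ball of $X$ around $x$. For every $t$ close enough to $c$, including $t=c$, the inclusion
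$$\cB\cap f^{-1}(t)\longrightarrow \cB\cap U$$
is a homotopy equivalence.
\end{theorem}

The second part contains the main result.

\begin{theorem}\label{th:global}
Every cohomologically tame function satisfies {\rm(M)} for some proper $C^\infty$ function $\delta$.
\end{theorem}

Let $\mu$ be the sum of the Milnor numbers of $f$, and let $\mu_c$ be their sum on $f^{-1}(c)$.

\begin{corollary}\label{cor:bouquet}
Let $f$ be cohomologically tame. Then:
\begin{enumerate}
\item $f$ is a locally trivial $C^\infty$ fibration over the complement of its critical values;
\item for each $c\in\C$, the space $U$ is obtained up to homotopy from $f^{-1}(c)$ by attaching $\mu-\mu_c$ cells of dimension $n$;
\item if $U=\C^n$, then $f^{-1}(c)$ has the homotopy type of a bouquet of $\mu-\mu_c$ spheres of dimension $n-1$.
\end{enumerate}
\end{corollary}

As in the theorem of L\^e and Ramanujam \cite{LR}, the proof of Theorem \ref{th:global} uses $h$-cobordisms, and this method does not cover $n=3$. The last part treats that dimension by birational geometry and gives a stronger conclusion.

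\begin{theorem}\label{th:M}
A cohomologically tame function is M-tame in each of the following cases:
\begin{enumerate}
\item $D$ is the support of an effective $F$-ample Cartier divisor;
\item $n\leq3$, with $X$ arbitrary.
\end{enumerate}
\end{theorem}

Case (1) is a direct extension of Parusi\'nski's argument; the new point is case (2). For $n\geq4$ and arbitrary $X$ we obtain only the $C^\infty$ form of M-tameness. We do not know whether the function $\delta$ of Theorem \ref{th:global} can then be taken to come from an algebraic embedding.

\section{Fibres of a cohomologically tame function:\\ the local case}\label{sec:local}

We take $c=0$. We write $X_t$, $U_t$, $D_t$ for the fibres over $t$, and we put
$$X_+=\{\Re F>0\},\qquad A^\circ=A\cap U\quad\text{for }A\subset X.$$
We embed $X$ as a closed subvariety of $\cM=\PP^N\times\C$, with $F$ the second projection. All the arguments of this section take place near $D_0$. They remain valid if the base is any smooth curve and the affine variety $U$ is only assumed smooth near $D$.

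\subsection*{Normal slices}

Fix an algebraic Whitney stratification of $X$, with connected strata, in which $D$ and $X_0$ are unions of strata. We choose it to satisfy Thom's condition $a_F$ and the condition $\mu$ of \cite{KS}.

Let $x$ lie in a stratum $S\subset D$ of codimension $d$ in $X$. Cut $X$ by a complex submanifold transverse to $S$ at $x$, of complementary dimension. Let $B$ be a small closed ball around $x$ in this slice, and let $K$ be its boundary. The interior of $B^\circ$ is a Stein manifold of dimension $d$, because $U$ is smooth and affine. The inclusion $K^\circ\to B^\circ$ is a homotopy equivalence.

For a holomorphic function $g$ vanishing at $x$ and a small $\eta>0$, put
$$T_g=B\cap\{g=\eta\},\qquad \partial T_g=K\cap T_g,\qquad V_g=K\cap\{|g|\leq\eta\}.$$
We denote by $\ell$ a generic linear form vanishing at $x$. We need the following local Lefschetz theorems for the smooth variety $U$; see \cite[Part II, 1.3 and 4.6]{GM} and \cite{HL}.
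\begin{itemize}
\item[(L1)] The pair $(B^\circ,T_\ell^\circ)$ is $(d-1)$-connected.
\item[(L2)] If $x\in D_0$, the pairs $(T_F^\circ,\partial T_F^\circ)$ and $(K^\circ,V_F^\circ)$ are $(d-2)$-connected.
\end{itemize}
Let us recall how (L2) follows from (L1). Apply stratified Morse theory to a perturbation of $-\|z\|^2$ on $T_F$. On a stratum of dimension $s$ the index is at least $s$, and the normal Morse data are $(d-2-s)$-connected. This gives the first assertion. The second follows, since the closure of $K^\circ\setminus V_F^\circ$ in $K^\circ$ fibres over the circle with fibre $T_F^\circ$.

\subsection*{From rational to arbitrary coefficients}

By a local system we mean a locally constant sheaf of abelian groups, with no finiteness condition.

\begin{lemma}\label{lem:kap}
If $H^*(B^\circ,T_\ell^\circ;\Q)=0$, then $H^*(B^\circ,T_\ell^\circ;\cL)=0$ for every local system $\cL$ on $B^\circ$.
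\end{lemma}

\begin{proof}
We work on one connected component of $B^\circ$, with fundamental group $\pi$. The pair has the homotopy type of a finite CW pair. Let $C$ be its chain complex over $\Z\pi$.

By (L1), $H_i(C)=0$ for $i<d$. By the theorem of Andreotti and Frankel, $B^\circ$ and $T_\ell^\circ$ have the homotopy types of complexes of dimension at most $d$ and $d-1$. So the cohomology of $C$ with coefficients in any module vanishes in degrees greater than $d$. Hence $C$ is chain homotopy equivalent to a single finitely generated projective module $P$ in degree $d$.

It follows that $P\oplus(\Z\pi)^a\cong(\Z\pi)^b$, where $b-a$ is, up to sign, the Euler characteristic of the pair. The hypothesis gives $a=b$. By Kaplansky's theorem \cite{Ka}, a surjective endomorphism of $(\Z\pi)^a$ is injective, for any group $\pi$. Thus $P=0$ and $C$ is contractible.
\end{proof}

Let $\Lambda=\SSu(Rj_*\Q_U)\subset T^*\cM$ be the microsupport.

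\begin{proposition}\label{prop:ss}
Let $\Omega\subset X$ be open and let $\cL$ be a local system on $\Omega^\circ$. Then $\SSu(Rj_*\cL)\subset\Lambda$ over $\Omega$.
\end{proposition}

\begin{proof}
The cohomology sheaves of $Rj_*\cL$ are locally constant on the strata. By \cite[Proposition 8.4.1 and Theorem 8.5.5]{KS}, its microsupport is therefore a union of closures of conormal bundles of connected components of the sets $S\cap\Omega$. Over $U$ it is contained in $T^*_U\cM\subset\Lambda$.

The conormal bundle of a stratum contained in $D$ occurs exactly when the Morse group $H^*(B^\circ,T_\ell^\circ;\cL)$ is non-zero. By Lemma \ref{lem:kap}, it then occurs in $\Lambda$.
\end{proof}

Since $j$ is affine, $Rj_*\Q_U[n]$ is perverse. For a perverse sheaf, the support of $\phi_F$ is the set of points of $X_0$ at which $dF$ belongs to the microsupport \cite[Proposition 2.6]{Ma}. So cohomological tameness gives
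\begin{equation}\label{eq:nc}
(x,dF)\notin\Lambda\qquad\text{for all }x\in D_0.
\end{equation}

A map is \emph{acyclic} if it induces an isomorphism in cohomology for every local system on its target. Such a map is bijective on $\pi_0$, and surjective with perfect kernel on fundamental groups. If these kernels are trivial, it is a weak homotopy equivalence.

\begin{corollary}\label{cor:acyclic}
Let $x\in D_0$ and let $\cB$ be a small open ball of $X$ around $x$. The inclusions of $\cB^\circ\cap X_0$ and of $\cB^\circ\cap X_+$ in $\cB^\circ$ are acyclic.
\end{corollary}

\begin{proof}
Let $\cL$ be a local system on $\cB^\circ$ and put $\cG=Rj_*\cL$. By the conic structure, the stalk of $\cG$ at $x$ computes $H^*(\cB^\circ;\cL)$. By \eqref{eq:nc} and Proposition \ref{prop:ss}, no non-zero multiple of $dF$ lies in $\SSu(\cG)$ near $x$. Hence $(R\Gamma_{\{\Re F\leq0\}}\cG)_x=0$, which is the assertion for $X_+$.

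Moreover the inclusion $i$ of $\{F=0\}$ in $\cM$ is non-characteristic for $\cG$. Let $j_0$ be the inclusion of $U_0$ in $X_0$. By \cite[Proposition 5.4.13]{KS}, and because $f$ is a submersion near $D_0$,
$$i^{-1}\cG\cong i^!\cG[2]\cong Rj_{0*}(\cL|_{U_0}).$$
So the restriction morphism $i^{-1}\cG\to Rj_{0*}(\cL|_{U_0})$ is an isomorphism. Its stalk at $x$ gives the assertion for $X_0$.
\end{proof}

\subsection*{Fundamental groups}

It remains to show that the perfect kernels are trivial.

\begin{definition}
Let $P\subset X$ be closed and semialgebraic. A point $y\in P\cap X_0$ is \emph{good in $P$} if, for a small ball $\cB$ of $P$ around $y$, the inclusions of $\cB^\circ\cap X_0$ and of $\cB^\circ\cap X_+$ in $\cB^\circ$ are homotopy equivalences.
\end{definition}

\begin{lemma}\label{lem:glue}
Suppose that $P$ is compact and that every point of $P\cap X_0$ is good in $P$. Put $P_\eta=P\cap\{|F|\leq\eta\}$. For small $\eta>0$, the inclusions of $P_\eta^\circ\cap X_0$ and of $P_\eta^\circ\cap X_+$ in $P_\eta^\circ$ are homotopy equivalences.
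\end{lemma}

\begin{proof}
Let $A$ be $X_0$ or $X_+$. Triangulate $P$ compatibly with $D$, $X_0$ and $X_+$, so that $P\cap X_0$ is a full subcomplex. The open stars of the simplices of $P\cap X_0$ cover a neighbourhood $O$ of $P\cap X_0$, and this cover is closed under non-empty intersections.

Each star is a conic neighbourhood of a good point. Hence $O^\circ\cap A\to O^\circ$ is a weak equivalence over each member of the cover. It is then a weak equivalence by \cite[Theorem 6]{Mc}.

Shrinking $O$ in barycentric coordinates gives a fundamental system of neighbourhoods of $P\cap X_0$. The inclusions between them are homotopy equivalences which respect $D$, $X_0$, $X_+$ and their complements. The same holds for the $P_\eta$, by semialgebraic triviality of $|F|$. Interleaving the two systems gives the result.
\end{proof}

\begin{lemma}\label{lem:fibred}
Let $C$ be a non-empty curve germ in a normal surface germ, and let $L$ be the complement of the link of $C$ in the link of the surface. Then $\pi_1(L)$ has no non-trivial perfect subgroup.
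\end{lemma}

\begin{proof}
Take a good resolution of the pair, with exceptional curves $E_i$ and strict transform $C'$. By negative definiteness there are positive integers $k$, $m_i$ such that $kC'+\sum m_iE_i$ has degree zero on each $E_i$. These multiplicities define a class in $H^1(L;\Z)$ which is non-zero on all the circle fibres of the plumbing.

By the criterion of Eisenbud and Neumann \cite{EN}, in the form given in \cite{PS} for plumbed manifolds, the existence of such multiplicities implies that $L$ fibres over the circle. The fibre is an open surface, so $\pi_1(L)$ is an extension of $\Z$ by a free group. A perfect subgroup lies in this free group, and is therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
By the Milnor--L\^e fibration, $\cB^\circ\cap X_+$ is homotopy equivalent to $\cB\cap U_t$ for small $t>0$, and the inclusions of the fibres with $t\neq0$ are all equivalent. So we must show that each $x\in D_0$ is good in $X$. We use induction on the codimension $d$ of the stratum of $x$.

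By Thom's second isotopy lemma, $(X,D,F)$ is locally trivial along each stratum in $X_0$. Hence goodness is unchanged on cutting by a submanifold transverse to the stratum, and so is the conclusion of Corollary \ref{cor:acyclic}. Thus the maps
$$\alpha:K^\circ\cap X_0\longrightarrow B^\circ,\qquad \beta:T_F^\circ\longrightarrow B^\circ$$
are acyclic, and we have to prove that they are injective on fundamental groups.

The case $d=1$ does not occur, since the source of $\alpha$ would be empty. If $d=2$, the sources are unions of circles and of surfaces without closed components. Their fundamental groups are free, so the perfect kernels are trivial.

Let $d\geq3$. A point of $K\cap X_0$ is either a regular point of $f$, or a point of $D_0$ in a stratum of codimension less than $d$. In both cases it is good in $K$. By Lemma \ref{lem:glue}, the inclusions
\begin{equation}\label{eq:V}
K^\circ\cap X_0\longrightarrow V_F^\circ\longleftarrow\partial T_F^\circ
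\end{equation}
are homotopy equivalences.

If $d\geq4$, the pair $(K^\circ,V_F^\circ)$ is $2$-connected by (L2), so $\alpha$ is injective on $\pi_1$. If $d=3$, normalise the surface $B\cap X_0$; this does not change $B^\circ\cap X_0$. In each of the resulting germs the preimage of $D$ contains a curve, because its complement is Stein. By Lemma \ref{lem:fibred}, $\alpha$ is again injective on $\pi_1$. So $\alpha$ is a homotopy equivalence.

By \eqref{eq:V}, the composite $\partial T_F^\circ\to T_F^\circ\to B^\circ$ is now a homotopy equivalence. Its first factor is surjective on $\pi_1$ by (L2). Hence $\beta$ is injective on $\pi_1$.
\end{proof}

\section{Fibres of a cohomologically tame function:\\ the global case}\label{sec:global}

\subsection*{The ends of the fibres}

Fix a closed algebraic embedding of $U$ in an affine space, and put $\rho=\|z\|^2$. Choose $R$ so large that neither $f$ nor $\rho|_{U_0}$ has a critical point in $\{\rho\geq R\}$. For a small closed disc $\Delta$ around $0$, put
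$$E=f^{-1}(\Delta)\cap\{\rho\geq R\},\qquad \Sigma=f^{-1}(\Delta)\cap\{\rho=R\}.$$
Then $E\to\Delta$ is a submersion, $\Sigma\to\Delta$ is a trivial bundle with compact fibres, and $E_0\cong\Sigma_0\times[0,\infty)$. By generic triviality, $(E,\Sigma)$ is a locally trivial $C^\infty$ bundle over $\Delta\setminus\{0\}$.

\begin{proposition}\label{prop:ends}
If $\Delta$ is small enough, then $\Sigma_t\to E_t$ is a homotopy equivalence for every $t\in\Delta$. If moreover $n\neq3$, then $E_t$ is diffeomorphic to $\Sigma_t\times[0,\infty)$.
\end{proposition}

\begin{proof}
The closure $P$ of $E$ in $X$ is a compact neighbourhood of $D_0$. The points of $D_0$ are good in $P$ by Theorem \ref{th:local}. The points of $E_0$ are good because $f$ is a submersion on $E$ and on $\Sigma$. By Lemma \ref{lem:glue} and local triviality over $\Delta\setminus\{0\}$, all the inclusions $E_t\to E$ are homotopy equivalences after shrinking $\Delta$. So are $\Sigma_0\to E_0$ and all the $\Sigma_t\to\Sigma$. The first assertion follows.

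Fix $t$, and choose $R'>R$ larger than all the critical values of $\rho|_{E_t}$. The compact manifold $W=E_t\cap\{\rho\leq R'\}$ is a cobordism from $\Sigma_t$ to $\Sigma'=E_t\cap\{\rho=R'\}$. The inclusion $\Sigma_t\to W$ is a homotopy equivalence, and $E_t\cong W\setminus\Sigma'$. If $n=2$, then $W$ is a union of annuli and we are done.

Let $n\geq4$. Since $\rho$ is strictly plurisubharmonic, $W$ is obtained from $\Sigma'$ by attaching handles of index at least $n-1\geq3$. So $\Sigma'\to W$ is bijective on $\pi_0$ and on $\pi_1$. By Poincar\'e duality with local coefficients, $W$ is an $h$-cobordism. Its dimension is at least $6$, so it is invertible, and the weak $h$-cobordism theorem \cite{St} gives $W\setminus\Sigma'\cong\Sigma_t\times[0,\infty)$. No condition on the Whitehead torsion is needed.
\end{proof}

\subsection*{Triviality at infinity}

The next lemma is an engulfing argument, of the kind used by G.~Meigniez \cite{Me} to recognise fibre bundles.

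\begin{lemma}\label{lem:bundle}
If $n\neq3$, there is a diffeomorphism $\Sigma\times[0,\infty)\to E$ over $\Delta$.
\end{lemma}

\begin{proof}
Let $\kappa:\Sigma\times[0,a+1]\to E$ be a collar of $\Sigma$ over $\Delta$, and put $O=\kappa(\Sigma\times[0,a+1))$. Let $C\subset E$ be compact. We claim that there is a diffeomorphism $h$ of $E$ over $\Delta$, equal to the identity on $\kappa(\Sigma\times[0,a])$, such that $h(C)\subset O$.

Over the point $0$, and locally over $\Delta\setminus\{0\}$, we can identify $E$ with $\Sigma\times[0,\infty)$ by Proposition \ref{prop:ends}. By uniqueness of collars, these identifications can be chosen to extend $\kappa$. In each of them consider the vertical vector field $-b(s)\partial_s$, where $b$ is bounded, vanishes for $s\leq a+\frac12$, and is positive for $s>a+\frac12$. Its positive flow maps $O$ into $O$, and eventually carries any compact set into $O$.

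First take this field on $E_0$ and cut it off for large $s$, beyond $C$. Extend it to a compactly supported vertical field on $E$ which vanishes on $\kappa(\Sigma\times[0,a])$. Its flow at a large time is a diffeomorphism $h_0$ with $h_0(C)\subset O$ over some disc $|t|\leq r$, with $r>0$.

Now cover $\Delta\cap\{|t|\geq r\}$ by finitely many small compact sets $A_i$. For each $i$, take the above field near $A_i$, and multiply it by a non-negative cut-off function of $t$ which equals $1$ on $A_i$. Apply the flows of these fields one after the other. Each of them maps $O$ into $O$. If it is run long enough, the $i$-th flow carries the part over $A_i$ of the current image of $C$ into $O$. This proves the claim.

The collar $h^{-1}\kappa$ agrees with $\kappa$ on $\Sigma\times[0,a]$, and its image contains $C$. Extend it to $\Sigma\times[0,a+2]$ and repeat, with $a+1$ in place of $a$, for an exhaustion of $E$ by compact sets. The limit is the required diffeomorphism.
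\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global} for $n\neq3$]
Call \emph{control function} over an open set $\Omega\subset\C$ a $C^\infty$ function $\delta$ such that $(f,\delta):f^{-1}(\Omega)\to\Omega\times[0,\infty)$ is proper, with critical locus proper over $\Omega$. We identify two control functions if they agree outside a closed set which is proper over $\Omega$. Control functions that agree in this sense on overlaps can be glued by a partition of unity on the base. By Lemma \ref{lem:bundle}, there is a control function near each point of $\C$.

Let $\delta$ be a control function near a compact set $A$. Let $Q$ be a closed square near which there is a control function $\delta'$, and suppose that $A\cap Q$ is an arc of $\partial Q$ or a smaller square. By Ehresmann's theorem, for large $R'$ the set $\{\delta'\geq R'\}$ is a product $E'\times\Omega$ over an open square $\Omega\supset Q$.

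Choose a smooth map $r:\Omega\to\Omega$ which is the identity near $A\cap Q$ and takes its values where $\delta$ is defined. Then $(e,t)\mapsto\delta(e,r(t))$ defines a control function near $Q$, which agrees with $\delta$ near $A\cap Q$. So $\delta$ extends to a neighbourhood of $A\cup Q$.

Cutting any square into small ones and adding them row by row, we get a control function near that square. Using then an increasing sequence of squares, we get a control function $\delta$ over $\C$. The function $\delta+|f|^2$ is proper and satisfies (M).
\end{proof}

For $n=3$, Theorem \ref{th:global} follows from Theorem \ref{th:M}, whose proof does not use the present section.

\begin{proof}[Proof of Corollary \ref{cor:bouquet}]
We can now argue as in \cite{B,NZ}. Over any closed disc, for large $R$, the part $\{\delta\geq R\}$ is a trivial bundle which retracts fibrewise onto $\{\delta=R\}$. The part $\{\delta\leq R\}$ is proper over the disc, and $f$ is a submersion on $\{\delta=R\}$. Ehresmann's theorem gives (1).

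Join $c$ to the other critical values by arcs that meet only at $c$. By \cite{M}, each critical point outside $U_c$ contributes as many $n$-cells as its Milnor number. This gives (2).

If $U=\C^n$, it follows that $U_c$ is $(n-2)$-connected, with reduced homology free of rank $\mu-\mu_c$ and concentrated in degree $n-1$. This gives (3) for $n\geq3$. For $n=2$, an affine curve has the homotopy type of a graph.
\end{proof}

\begin{example}
It is essential that $U$ be affine. Let
$$X=\{xy=z^2+tw\}\subset\PP(1,1,1,2)\times\C,\qquad F=t.$$
Let $D$ be the closure of the section $t\mapsto(t:t:0:t)$, $t\neq0$. It passes through the only singular point $(0:0:0:1)$ of $X_0\cong\PP(1,1,4)$. So $U=X\setminus D$ is smooth, and $f$ is a submersion.

The Milnor fibre at the singular point is homotopy equivalent to the real projective plane, which is $\Q$-acyclic. Hence $\Q_X$, $\Q_D$ and $j_!\Q_U$ have no vanishing cycles. But $U_0$ and $U_1$ are the total spaces of $\cO_{\PP^1}(4)$ and $\cO_{\PP^1}(1)$, which are not homeomorphic.
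\end{example}

\section{The Milnor set of a distance function}\label{sec:M}

\subsection*{The case of a Cartier divisor}

The following is Parusi\'nski's argument \cite{P1,P2}, in the form that we need.

\begin{proposition}\label{prop:cartier}
Let $F:Z\to T$ be a morphism from a variety to a smooth curve. Let $A$ be an effective Cartier divisor on $Z$, with support $D$ and canonical section $s$. Suppose that $Z\setminus D$ is smooth near $D$, and that $Rj_*\Q_{Z\setminus D}$ has no vanishing cycles along $D$. Then, for any $C^\infty$ hermitian metric on $\cO(A)$, the critical locus of $(F,\|s\|)$ in $Z\setminus D$ has no accumulation point in $D$.
\end{proposition}

\begin{proof}
Work near $x\in D$, with $Z$ embedded in a manifold $\cM$ and a local coordinate on $T$. Let $h$ be a local equation of $A$. As in \eqref{eq:nc}, $(x,dF)$ is not in the microsupport $\Lambda$. In particular $F$ is a submersion on $Z\setminus D$ near $x$.

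Suppose that critical points $x_k$ tend to $x$. On $T_{x_k}Z$ we have
$$d\log h+\theta=\lambda_k\,dF,$$
where $\lambda_k\in\C$ and $\theta$ is a bounded $(1,0)$-form coming from the metric.

The norm of $d\log h$ on $T_yZ$ tends to infinity as $y\to x$. Otherwise the curve selection lemma would give a real analytic path $p(\tau)$, with $p(0)=x$ and $p(\tau)\notin D$ for $\tau>0$, along which $\frac{d}{d\tau}\log h(p(\tau))$ is bounded. This is impossible because $h(x)=0$. Hence $|\lambda_k|\to\infty$.

It follows that $(x,dF)$ is a limit of covectors $\xi_k+\lambda_k^{-1}d\log h(x_k)$, with $\xi_k$ conormal to $Z$ at $x_k$. Ginsburg's theorem \cite[Theorem 3.2]{Gi} (see also \cite{BMM}) states that $\Lambda$ is the limit of $T^*_{Z\setminus D}\cM+\varepsilon\,d\log h$ as $\varepsilon\to0$. So $(x,dF)\in\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:M}\,{\rm(1)}]
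Replace the given divisor by a relatively very ample multiple $A$. Choose sections $\sigma_0=s,\sigma_1,\dots,\sigma_N$ of $\cO(A)$ which embed $X$ in $\PP^N\times\C$. Then $(\sigma_1/s,\dots,\sigma_N/s,f)$ is a closed embedding of $U$. For the metric $\|s\|^2=|s|^2/\sum|\sigma_i|^2$, its squared norm is
$$\|s\|^{-2}-1+|f|^2.$$
By Proposition \ref{prop:cartier}, the Milnor set is closed in $X$. It is therefore proper over $\C$.
\end{proof}

\subsection*{A better compactification in dimension at most three}

The use of minimal models to obtain equisingular families of surfaces goes back to J.~Koll\'ar and N.~Shepherd-Barron \cite{KSB}. We use the terminology of \cite{KM}.

\begin{proposition}\label{prop:model}
Let $f$ be cohomologically tame and $n\leq3$. There are a finite Galois cover $T\to\C$ by a smooth curve, with group $G$, and a $G$-equivariant projective compactification $Z\to T$ of $U_T=U\times_\C T$, such that:
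\begin{enumerate}
\item $j_!\Q_{U_T}$ has no vanishing cycles along $Z\setminus U_T$;
\item $Z\setminus U_T$ is the support of a $G$-invariant, effective, relatively ample Cartier divisor.
\end{enumerate}
\end{proposition}

We need the logarithmic Miyaoka--Yau inequality \cite[Theorem 0.1]{La}. Let $(E,B_E)$ be a projective dlt surface pair, with $B_E$ reduced and $K_E+B_E$ nef. Then
\begin{equation}\label{eq:MY}
0\leq\tfrac13(K_E+B_E)^2\leq\chi_{\rm orb}(E\setminus B_E)\leq\chi(E\setminus B_E).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:model}]
We treat $n=3$, and indicate at the end the simplifications for $n=2$.

\smallskip
\emph{Step 1: the models.}
The variety $U_T$ is affine and normal, and it is smooth over $T$ outside a finite set. All the modifications below are isomorphisms over $U_T$. Statements about singularities are meant outside this finite set.

Let $X_T$ be the normalisation of $X\times_\C T$. By semistable reduction \cite[Theorem 7.17]{KM}, we can choose $T$ and a projective resolution $Y'\to X_T$ such that $D_{Y'}+Y'_t$ is a reduced simple normal crossing divisor for every $t\in T$. Here $D_{Y'}$ is the union of the components of $Y'\setminus U_T$ which dominate $T$.

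The minimal model program and abundance for threefolds \cite[\S7.1]{KM}, \cite{KMM} give a minimal model $\pi:Y\to X_T$ of $(Y',D_{Y'})$ over $X_T$. They also give a morphism $q:Y\to Z$ to the log canonical model over $X_T$. The variety $Y$ is $\Q$-factorial, and $K_Y+D_Y$ is $\pi$-semiample. For all $t$, the pair $(Y,D_Y+Y_t)$ is dlt and $(Z,D_Z+Z_t)$ is log canonical. The model $Z$ does not depend on $Y'$, so $G$ acts on it. Since $U_T$ is affine, its complements in $Y$ and $Z$ have pure codimension one.

Fix $t\in T$. On each model $V$, let $\Phi_V$ be the restriction to $V_t\setminus U_T$ of the vanishing cycles of $j_!\Q_{U_T}$. It is perverse up to a shift. Its stalk at a point is the cohomology of the Milnor fibre relative to the part outside $U_T$.

Base change does not alter these stalks, and normalisation splits them into direct summands. So $\Phi_{X_T}=0$. By properness,
\begin{equation}\label{eq:push}
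R\pi_*\Phi_Y=0,\qquad Rq_*\Phi_Y=\Phi_Z.
\end{equation}
For $y\in Y_t\setminus U_T$, let $e(y)$ be the Euler characteristic of the stalk of $\Phi_Y$. It equals the Euler characteristic of the part of the Milnor fibre at $y$ which lies in $U_T$.

\smallskip
\emph{Step 2: the function $e$.}
Put $\Theta=D_Y+Y_t$. We claim that $e(y)=0$ if $y$ lies on at least two components of $\Theta$. This is clear at a normal crossing point, where the space in question has a free circle action. Points on three components are of this kind.

Suppose that $y$ lies on exactly two components. Take successively their local index one covers, so that both become Cartier. The new pair is dlt. The intersection of the two divisors is a minimal log canonical centre, hence a smooth curve. It is cut out scheme-theoretically by their two equations, because the cover is Cohen--Macaulay and the intersection is generically transverse. So the cover is smooth, and the two divisors cross normally. The cover is \'etale over $U_T$ by purity, and the claim follows.

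Any other point $y$ of $Y_t\setminus U_T$ lies in a set $E^*=E\setminus B_E$, where $E$ is a component of $Y_t$ disjoint from $U_T$ and $B_E=E\cap(\Theta-E)$. In the rest of the proof, $E$ denotes such a component. The Milnor fibre at $y$ is that of a smoothing of the normal surface germ $(E,y)$. It is connected and Stein, and its first Betti number is zero \cite{GS}. So $e\geq1$ on $E^*$, with equality outside a finite set.

By adjunction, $(E,B_E)$ is dlt and $(K_Y+\Theta)|_E=K_E+B_E$. There is no further term in the different, because $E$ is Cartier along $E^*$.

\smallskip
\emph{Step 3: proof of {\rm(1)}.}
By \eqref{eq:push}, the integral of $e$ with respect to the Euler characteristic vanishes on each fibre of $\pi$. In particular no $\pi(E)$ is a surface.

Let $C\subset X_T$ be a curve. For each $E$ with $\pi(E)=C$, let $\Gamma_E$ be the fibre of $E$ over a general point of $C$. Summing over these $E$, we get
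$$0=\sum\chi(\Gamma_E\cap E^*)=-\sum(K_E+B_E)\cdot\Gamma_E.$$
By relative nefness, each term is zero. So removing general fibres does not change $\chi(E^*)$. After adding enough of them to $B_E$, the log canonical divisor of $E$ is nef, and \eqref{eq:MY} gives $\chi(E^*)\geq0$.

If $\pi(E)$ is a point, then \eqref{eq:MY} applies directly. Therefore
$$0=\int e\,d\chi\ \geq\ \sum_E\chi(E^*)\ \geq\ \frac13\sum_{\dim\pi(E)=0}(K_E+B_E)^2\ \geq\ 0.$$
We conclude that no $K_E+B_E$ is big over $\pi(E)$. Hence $q$ contracts every $E$, and $Z\setminus U_T=D_Z$. From now on we write $D_t$ for the curve $D_Z\cap Z_t$, which contains the support of $\Phi_Z$.

At a general point $z$ of a component of $D_t$, the same computation shows that the stalk of $\Phi_Z$ has Euler characteristic
$$-\sum_E(K_E+B_E)\cdot(E\cap q^{-1}(z)).$$
This is zero, since $K_Y+\Theta$ is trivial on the fibres of $q$. By perversity, $\Phi_Z$ has finite support and lies in a single degree. Its global Euler characteristic is $\int e\,d\chi=0$. Thus $\Phi_Z=0$.

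\smallskip
\emph{Step 4: the local components of $D_Z$ are $\Q$-Cartier.}
Since $(Z,D_Z+Z_t)$ is log canonical, $(Z_t,D_t)$ is semi-log canonical \cite[Theorem 2.3]{Ko}. In particular $Z_t$ satisfies Serre's condition $S_2$. At the generic points of $D_t$, the fibre $Z_t$ is smooth and $D_Z$ meets it transversally. So $Z_t$ is normal.

By \cite[Theorem 4.15]{KM}, $Z_t$ has quotient singularities along $D_t$. By Elkik's theorem \cite[Theorem 5.42]{KM}, $Z$ has rational singularities there.

Let $z\in D_t$, let $\cB$ be a small Stein ball of $Z$ around $z$, and let $C$ be a branch of $D_t$ at $z$. Some positive multiple $mC$ is the divisor of a function on $\cB\cap Z_t$. The winding number of this function is a class in $H^1((\cB\cap Z_t)\setminus D_t;\Z)$. By (1), Theorem \ref{th:local} applies to $Z$. So this class extends to a class $\omega\in H^1(\cB\setminus D_Z;\Z)$.

Let $\cB'\to\cB$ be a resolution which is an isomorphism outside $D_Z$. The values of $\omega$ on the meridians define a divisor on $\cB'$. Its Chern class is zero, by the cohomology sequence of the pair $(\cB',\cB\setminus D_Z)$. As $H^1(\cB',\cO)=0$, this divisor is principal. Its image $\sum\omega(\gamma_i)D^i$ is therefore principal on $\cB$. Here the $D^i$ are the local components of $D_Z$ at $z$, and the $\gamma_i$ are their meridians.

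By transversality, each branch of $D_t$ lies in exactly one $D^i$, and $\gamma_i$ can be taken to be the meridian of any branch of $D^i\cap Z_t$. So $\omega(\gamma_i)=m$ if $D^i$ contains $C$, and $\omega(\gamma_i)=0$ if $D^i$ contains another branch. Consequently each $D^i$ contains exactly one branch of $D_t$, and is $\Q$-Cartier.

\smallskip
\emph{Step 5: proof of {\rm(2)}.}
By Step 4, the normalisation of $D_Z$ has reduced and locally irreducible fibres over $T$. Its Stein factorisation is therefore \'etale, and the irreducible components of the curves $D_t$ form a finite unramified covering of $T$. Their intersection numbers in $Z_t$ are locally constant, because locally over $T$ they are cut out by $\Q$-Cartier divisors.

By Goodman's theorem \cite{Go}, the complement of an affine open set in a smooth projective surface is the support of an effective ample divisor. Apply this to a resolution of a general fibre $Z_t$, and push the divisor forward. We get a combination of the components of $D_t$, with positive coefficients, which has positive degree on each of them.

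Sum its translates under the monodromy of the covering, extend the sum to $Z$, and sum the translates under $G$. A multiple of the result is a $G$-invariant effective Cartier divisor $A$, with support $D_Z$, which has positive degree on every component of every $D_t$. Every other complete curve of $Z_t$ meets $D_t$, because $U_T$ is affine. By Nakai's criterion, $A$ is ample on each fibre, and so it is relatively ample.

\smallskip
For $n=2$, the components $E$ are curves contracted by $\pi$, and $e=1$ on $E^*$. The equality $0=\sum\chi(E^*)=-\sum\deg(K_E+B_E)$ shows that $q$ contracts them. Then $\Phi_Z$ has finite support, and it vanishes as before. The fibres of $Z$ are smooth along $D_Z$. So $D_Z$ is Cartier, and it is ample on each fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:M}\,{\rm(2)}]
The quotient $Z/G\to\C$ is a compactification of $f$. A multiple of $A$ is the pull-back of a relatively very ample divisor on $Z/G$, whose support is the complement of $U$. As in case (1), the sections of this divisor define a closed embedding of $U$ and a hermitian metric. Pull the metric back to $Z$.

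The map $U_T\to U$ is an isomorphism on each fibre. So a sequence in the Milnor set which tends to infinity, with $f$ bounded, lifts to a sequence of critical points of $(F,\|s\|)$ with an accumulation point in $D_Z$. Propositions \ref{prop:cartier} and \ref{prop:model} exclude this. Hence $f$ is M-tame.
\end{proof}

\end{document}
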